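\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bethe--Sommerfeld conjecture for soft waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators in the plane that are periodic in $x$ and confined in $y$ by a potential $U(y)$. We show that if $U=\omega^2|y|^s$ with $s>1$, or if $U$ is any confining polynomial, then every bounded periodic potential, of any period, leaves only finitely many spectral gaps. The same holds for the parabolic channel in a constant magnetic field. We also construct a monotone confinement and a smooth bounded periodic potential with infinitely many gaps.
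\end{abstract}

\maketitle

\section{Introduction}
According to the Bethe--Sommerfeld conjecture, a multi-dimensional periodic Schr\"odinger operator has finitely many spectral gaps. For smooth potentials on $\R^d$ that are periodic in all directions this is a theorem of Parnovski \cite{P}, which followed many partial results, among them \cite{DT,HM,S}. For waveguides, which are periodic in one direction only, much less is known, and the validity of the conjecture has been questioned; see \cite[Section 6]{Ku}. In a Dirichlet strip it was proved by Beeken \cite{Be} when the period is less than $1/8$ of the width, and by Borisov \cite{Bo} up to about $1/5$ of the width.

We consider soft waveguides, in which the walls are replaced by a potential $U(y)$ tending to $+\infty$:
\begin{align}\label{defH}
H_V=(-i\partial_x+By)^2-\partial_y^2+U(y)+V(x,y)\quad\text{on }L^2(\R^2).
\end{align}
Here $B\in\R$, and $V$ is real, bounded, measurable and periodic in $x$. We assume neither smoothness nor decay of $V$. The case $U=\omega^2y^2$, $\omega>0$, is the standard model of a quantum wire. Exner, Joye and Kova\v{r}\'{\i}k \cite{EJK} raised the question of how many gaps it has, and showed that the number can be made arbitrarily large by increasing $\omega$. To our knowledge, it was not known whether this number is always finite. (Gaps of the three-dimensional periodic Landau operator, whose free band functions have the same form, were studied in \cite{GMC}.) We prove that it is, for every period and for a much wider class of confinements.

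\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item $B=0$, and either $U=\omega^2|y|^s$ with $s>1$, or $U$ is a real polynomial of even degree $s\geq4$ with positive leading coefficient.
\item $B$ is arbitrary and $U=\omega^2y^2$, in which case we put $s=2$.
\end{enumerate}
Then the spectrum of $H_V$ has finitely many gaps. Moreover, there is $c>0$, depending only on $U$, $B$ and the period, such that for all large $E$ the interval with center $E$ and radius $cE^{\frac14-\frac1{2s}}$ lies in a single band.
\end{thm}

Some hypothesis on $U$ is necessary, even for smooth $V$.

\begin{thm}\label{example}
Let $B=0$. There exist a smooth even $U$, nondecreasing in $|y|$ and tending to $+\infty$, and a smooth $x$-periodic $V$, bounded with all its derivatives, such that $H_V$ has infinitely many spectral gaps.
\end{thm}

Infinitely many gaps were found earlier for certain elastic waveguides \cite{NT} and for divergence-form operators with measurable coefficients \cite{AGQ}. In Theorem \ref{example} the principal part is the flat Laplacian. We do not settle the cases $U=|y|^s$ with $s\leq1$, or the Dirichlet strip with a long period.

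After a dilation the period is $2\pi$. Let $\T=\R/2\pi\Z$, and let $H_V(k)$ be the operator on $L^2(\T\times\R)$ obtained by replacing $-i\partial_x$ with $-i\partial_x+k$. Its eigenvalues $E_1(k)\leq E_2(k)\leq\cdots$ are continuous and $1$-periodic, and the spectrum $\Sigma(H_V)$ is the union of their ranges, the bands. We set
\[
N_V(E,k)=\#\{n:E_n(k)\leq E\},\qquad \widehat N_V(E,l)=\int_0^1N_V(E,k)e^{-2\pi ilk}\,dk,
\]
and write throughout
\[
E=\lambda^2,\qquad \gamma=\tfrac12+\tfrac1s\in(\tfrac12,\tfrac32).
\]
As in Dahlberg--Trubowitz \cite{DT} and in \cite{HM,PS,Be,Bo}, we detect overlapping bands through a nonzero Fourier coefficient of the counting function. Theorem \ref{main} rests on two lemmas, in which $c_0,C_0>0$ depend only on $U$ and $B$.

\begin{lemma}\label{free}
For large $E$ we have $\max_{l=1,2}|\widehat N_0(E,l)|\geq c_0\lambda^\gamma$.
\end{lemma}

\begin{lemma}\label{stable}
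Fix $V$ and $0<\eps\leq\frac13$, and let $\delta=\eps\lambda^{1-\gamma}$. For large $E$ and $l=1,2$,
\[
|\widehat N_V(E,l)-\widehat N_0(E,l)|\leq C_0\eps\lambda^\gamma,\qquad
\widehat N_V(E+\delta,0)-\widehat N_V(E-\delta,0)\leq C_0\eps\lambda^\gamma .
\]
\end{lemma}

These are proved in Sections \ref{freesec} and \ref{stablesec}. The main term in Lemma \ref{free} comes from modes that travel almost parallel to the axis. For soft walls they dominate all other modes, which is why the period is unrestricted. The difficulty lies in Lemma \ref{stable} for $s\leq2$, where the overlap $\delta$ can be far smaller than $\|V\|_\infty$. We split $V$ into a smoothed function of $y$ and an oscillating remainder. The first may move eigenvalues by more than $\delta$, but hardly changes the Fourier coefficients. The second moves only $o(\lambda^\gamma)$ eigenvalues across the window, on average in $k$. Theorem \ref{example} is proved in Section \ref{examplesec}, by pairing each eigenvalue that moves up through a given energy with one that moves down.

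\section{Preliminaries}
Put $M=\|V\|_\infty$. Constants denoted by $C$, or implied by $\lesssim$, may depend on $U,B,M,\eps$. The constant $C_1$ depends only on $U$ and $B$. Limits are taken as $\lambda\to\infty$.

\subsection{Potentials independent of $x$}
If $W=W(y)$, then $H_W(k)$ is the direct sum of the operators $h(p)+W$, $p\in k+\Z$, where $h(p)=-\partial_y^2+(p+By)^2+U$. Let $\nu_W(E,p)$ be the number of eigenvalues of $h(p)+W$ not exceeding $E$. Then
\begin{align}\label{unfold}
\widehat N_W(E,l)=\int_\R\nu_W(E,p)e^{-2\pi ilp}\,dp.
\end{align}
The eigenvalues of $h(p)$ are $\beta p^2+\mu_n$, $n\geq0$. If $B=0$, then $\beta=1$ and the $\mu_n$ are the eigenvalues of $-\partial_y^2+U$. If $s=2$, then
\[
h(p)=-\partial_y^2+\alpha^2(y+Bp/\alpha^2)^2+\beta p^2,\qquad \alpha^2=B^2+\omega^2,\quad\beta=\omega^2/\alpha^2,
\]
so $\mu_n=\alpha(2n+1)$. We write $P=\lambda/\sqrt\beta$.

\subsection{Two maximal inequalities}
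For a function $g$ on an interval $J$, let $[g]_J=\sup|\int_Ig|$, the supremum being over intervals $I\subset J$. Let $\|b\|_{BV}$ be the sum of the supremum norm and the total variation of $b$. Integration by parts gives $|\int_Jgb|\leq\|b\|_{BV}[g]_J$. The following facts are versions of the Rademacher--Menshov inequality and of the $TT^*$ estimate for oscillatory integrals. Proofs are given in the appendix.

\begin{lemma}\label{max}
\textup{(a)} If $\psi_1,\dots,\psi_N$ are orthonormal in $L^2(\R)$, then $\sum_n[f\psi_n]_\R^2\lesssim\log^2(N+1)\|f\|_2^2$.

\textup{(b)} For $|a|\leq\lambda^C$, let $J_a\subset[-\lambda^C,\lambda^C]$ be intervals, possibly empty, and let $\Psi_a\in C^1(J_a)$ be real, both measurable in $a$. Let $0<\mu\leq\lambda^C$. Suppose that on $J_a\cap J_b$ the function $\Psi_a'-\Psi_b'$ has modulus at least $\mu|a-b|$ and has at most $C$ intervals of monotonicity. Then
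\[
\int[fe^{i\Psi_a}]_{J_a}^2\,da\lesssim\mu^{-1}\log\lambda\,\|f\|_2^2 .
\]
\end{lemma}

Whenever we use (b), $\Psi_a'-\Psi_b'$ will be an algebraic function of bounded degree, either of $y$ or of a monotone function of $y$. The monotonicity hypothesis is then automatic.

\section{Proof of Theorem \ref{main}}
Take $\eps=\min(\frac13,\frac{c_0}{3C_0})$ and $E$ large, and suppose that no band contains $[E-\delta,E+\delta]$. Let $m=\max_kN_V(E-\delta,k)$. The $m$-th band contains a point not exceeding $E-\delta$, so it lies below $E+\delta$. Hence
\[
N_V(E-\delta,k)\leq m\leq N_V(E+\delta,k)\quad\text{for all }k.
\]
The number $N_V(E,k)$ lies between the same bounds. By Lemma \ref{stable}, for $l=1,2$,
\[
|\widehat N_V(E,l)|\leq\int_0^1|N_V(E,k)-m|\,dk\leq C_0\eps\lambda^\gamma,
\]
and therefore $|\widehat N_0(E,l)|\leq2C_0\eps\lambda^\gamma$. This contradicts Lemma \ref{free}. Since $\delta=\eps E^{\frac14-\frac1{2s}}$, the theorem follows. \hfill$\Box$

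\section{Proof of Lemma \ref{free}}\label{freesec}
Let $\Theta(t)=\frac1\pi\int(t-U)_+^{1/2}dy=\kappa t^\gamma$ if $U$ is a pure power and $B=0$, and let $\Theta(t)=t/2\alpha$ if $s=2$. For a polynomial $U$, rescaling $y$ by $t^{1/s}$ expands the same integral in powers $t^{\gamma-j/s}$, $j\geq0$, with positive leading coefficient. In that case $\Theta$ denotes the finite sum of the terms with exponent at least $-\frac12$. Define
\[
A_l(E)=\int_{-P}^P\Theta(E-\beta p^2)e^{-2\pi ilp}\,dp .
\]
For $a>-1$ and $l=1,2$, Poisson's integral for the Bessel function $J_{a+1/2}$ gives
\[
\int_{-P}^P(E-\beta p^2)^ae^{-2\pi ilp}\,dp=c_a\lambda^al^{-a-1}\Big(\cos\big(2\pi lP-\tfrac\pi2(a+1)\big)+O(\lambda^{-1})\Big),
\]
with $c_a>0$. Put $\phi=\frac\pi2(\gamma+1)$, so that $|\cos\phi|\geq1/\sqrt2$. The identity
\[
\cos\phi=2\cos z\cos(z-\phi)-\cos(2z-\phi)
\]
shows that $\max_{l=1,2}|\cos(2\pi lP-\phi)|\geq\frac15$. Thus $\max_{l=1,2}|A_l(E)|\geq2c_0\lambda^\gamma$ for some $c_0>0$, and it remains to show that
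\begin{align}\label{freeasym}
\widehat N_0(E,l)=A_l(E)+o(\lambda^\gamma),\qquad l=0,1,2.
\end{align}

\subsection{$s\geq2$}
Write $\Phi(p)=\Theta(E-\beta p^2)$.

\begin{lemma}\label{saw}
Let $J\subset[-P+1,P-1]$ be an interval, $a\in\R$ and $\rho>0$. Suppose that $\lfloor\Phi+a+\frac12-\rho\rfloor\leq\nu\leq\lfloor\Phi+a+\frac12+\rho\rfloor$ on $J$. Then for every $l\in\Z$,
\[
\Big|\int_J(\nu-\Phi-a)e^{-2\pi ilp}\,dp\Big|\lesssim\rho|J|+\lambda^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
For large $t$ we have $\Theta'>0\geq\Theta''$. Hence on $J$,
\[
-\Phi''=2\beta\Theta'-4\beta^2p^2\Theta''\geq2\beta\Theta'(E)\gtrsim\lambda^{2\gamma-2}.
\]
By van der Corput's lemma, $|\int_Je^{2\pi i(r\Phi-lp)}dp|\lesssim|r|^{-1/2}\lambda^{1-\gamma}$ for $r\neq0$. The function $\lfloor z+\frac12\rfloor-z$ has mean zero, Fourier coefficients $O(1/|r|)$, and a boundedly convergent Fourier series. Summing over $r$ proves the claim when $\nu$ is one of the two bounds. Taking $l=0$, we see that the two bounds differ by $O(\rho|J|+\lambda^{1-\gamma})$ in $L^1(J)$, which gives the general case.
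\end{proof}

For $s>2$ we use the classical Bohr--Sommerfeld rule
\[
\frac1\pi\int(\mu_n-U)_+^{1/2}dy=n+\tfrac12+O(n^{-1});
\]
see \cite[Chapter VII]{T}, and \cite{HR} for polynomials. It gives $\Theta(\mu_n)=n+\frac12+O(\mu_n^{-1/2})$, and for $s=2$ this holds with no error. If $|p|\leq P-1$ then $E-\beta p^2\gtrsim\lambda$, so Lemma \ref{saw} applies to $\nu_0(E,\cdot)$ with $a=0$ and $\rho=C\lambda^{-1/2}$. The remaining $p$ contribute $O(1)$ to the difference in \eqref{freeasym}. So \eqref{freeasym} holds with error $O(\lambda^{1/2})$.

\subsection{$1<s<2$}
Here a cruder count suffices. We state it in a form that will be needed again.

\begin{lemma}\label{prufer}
Let $|W|+|W'|\leq C$. The number of eigenvalues of $-\partial_y^2+U+W$ not exceeding $t$ is
$\frac1\pi\int(t-U-W)_+^{1/2}dy+O(\log(2+|t|))$.
\end{lemma}

\begin{proof}
We may assume $t$ is large. Put $Q=t-U-W$. By Sturm's theorem we may count, up to $O(1)$, the zeros of a real solution of $\psi''+Q\psi=0$. Since $|U'|\to\infty$, the set $\{|t-U|\leq2C\}$ consists of two intervals of bounded length, and $Q<0$ beyond them. So there are $O(1)$ zeros outside $I=\{t-U\geq2C\}$, and the integral outside $I$ is $O(1)$. On $I$, the angle defined by $\tan\vartheta=\sqrt Q\,\psi/\psi'$ satisfies $\vartheta'=\sqrt Q+\frac{Q'}{4Q}\sin2\vartheta$. Finally, $\int_I|Q'|/Q\lesssim\int_I(1+|U'|)/(t-U)\lesssim\log t$.
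\end{proof}

With $W=0$ we obtain \eqref{freeasym} with error $O(\lambda\log\lambda)$. This is enough because $\gamma>1$. \hfill$\Box$

\section{Proof of Lemma \ref{stable}}\label{stablesec}

\subsection{$s>2$}
In this case $\delta\geq M$ for large $E$. Thus $N_0(E,k)$, and $N_V(E',k)$ for $|E'-E|\leq\delta$, lie between $N_0(E-2\delta,k)$ and $N_0(E+2\delta,k)$. The function $A_0$ is a finite sum of powers of $E$ with leading exponent $\gamma+\frac12$. So
\[
A_0(E+2\delta)-A_0(E-2\delta)\leq C_1\delta\lambda^{2\gamma-1}=C_1\eps\lambda^\gamma,
\]
and both assertions follow from \eqref{freeasym}.

\subsection{A reduction for $s\leq2$}
Given a bounded real $W=W(y)$, put
\[
Z=V-W,\qquad D(k)=|H_W(k)-E|+\delta,\qquad K(k)=D(k)^{-1/2}ZD(k)^{-1/2}.
\]
We will find $W$, possibly depending on $E$, with $|W|\leq M$ and
\begin{align}
&\widehat N_W(E,l)=A_l(E)+o(\lambda^\gamma),\qquad l=1,2,\label{W1}\\
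&\widehat N_W(E+3\delta,0)-\widehat N_W(E-3\delta,0)\leq C_1\eps\lambda^\gamma+o(\lambda^\gamma),\label{W2}\\
&X:=\int_0^1\|K(k)\|_{HS}^2\,dk=o(\lambda^\gamma).\label{W3}
\end{align}
This suffices. Indeed, $K(k)$ has at most $r(k)=4\|K(k)\|_{HS}^2$ eigenvalues of modulus greater than $\frac12$. So $|\langle Zu,u\rangle|\leq\frac12\|D(k)^{1/2}u\|^2$ on a subspace of the form domain of codimension at most $r(k)$. For real $\theta$, the inequality $\theta-\frac12(|\theta|+\delta)\leq\delta$ implies $\theta\leq3\delta$, and $\theta\leq-3\delta$ implies $\theta+\frac12(|\theta|+\delta)\leq-\delta$. By the min-max principle,
\[
N_W(E-3\delta,k)-r(k)\leq N_V(E-\delta,k)\leq N_V(E+\delta,k)\leq N_W(E+3\delta,k)+r(k).
\]
Integrating in $k$ and using \eqref{freeasym} and \eqref{W1}--\eqref{W3} gives Lemma \ref{stable}.

Below, $V_0(y)$ is the mean of $V$ over $x$, and $Z=\sum_mZ_m(y)e^{imx}$. Thus $Z_0=V_0-W$ and
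\begin{align}\label{parseval}
\sum_m|Z_m(y)|^2\leq4M^2.
\end{align}

\subsection{$s=2$}
Now $\gamma=1$ and $\delta=\eps$. Let $\ell=\lambda^{7/8}$ and $W(y)=\ell^{-1}\int_y^{y+\ell}V_0$. Then $|W'|\lesssim\ell^{-1}$ and $[Z_0]_\R\lesssim\ell$.

\smallskip\noindent{\it Step 1. Proof of \eqref{W1} and \eqref{W2}.}
Write the eigenvalues of $h(p)+W$ as $\beta p^2+\alpha(2n+1)+w_n(p)$, so that $|w_n|\leq M$. After a translation in $y$, the operator is $\beta p^2+h_*+W_p$, where $h_*=-\partial_y^2+\alpha^2y^2$ and $W_p=W(\cdot-Bp/\alpha^2)$. Hence $|w_n(p)-w_n(p')|\lesssim|p-p'|/\ell$.

Let $b=-\partial_y+\alpha y$, and let $\psi$ be the $n$-th normalized eigenfunction of $h_*+W_p$, with eigenvalue $\mu$. Then
\[
(h_*+W_p-\mu-2\alpha)b\psi=W_p'\psi,\qquad\|b\psi\|^2=\langle(h_*+\alpha)\psi,\psi\rangle\gtrsim n+1 .
\]
So some eigenvalue lies within $C\ell^{-1}(n+1)^{-1/2}$ of $\mu+2\alpha$. If $\sup_j|w_{j+1}-w_j|\leq\alpha/2$, it must be the $(n+1)$-st, and the supremum is then $O(\ell^{-1})$. Applying this to $\tau W$ and using continuity in $\tau\in[0,1]$, we get $|w_{n+1}-w_n|\lesssim\ell^{-1}(n+1)^{-1/2}$. Altogether,
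\begin{align}\label{slow}
|w_n(p)-w_{n'}(p')|\lesssim\ell^{-1}\big(|p-p'|+|n-n'|^{1/2}\big).
\end{align}

Fill $[-P+1,P-1]$, up to a set of measure $O(\lambda^{1/2})$, with disjoint intervals $J$ of integer length $\lfloor\lambda^{1/2}\rfloor$. Among pairs $(p,n)$ with $p\in J$ and $|\beta p^2+\alpha(2n+1)-E|\leq M+2$, the index $n$ varies by $O(\lambda^{3/2})$. By \eqref{slow}, $w_n(p)=w_J+O(\lambda^{-1/8})$ for these pairs, with a constant $|w_J|\leq M$. So for $|t|\leq1$, Lemma \ref{saw} applies to $\nu_W(E+t,\cdot)$ on $J$, with $a=(t-w_J)/2\alpha$ and $\rho=C\lambda^{-1/8}$. Outside the intervals $J$, the function $\nu_W-\Phi_+$ is bounded, and it vanishes for $|p|>P+1$. Therefore
\[
\widehat N_W(E+t,l)=A_l(E)+\sum_J\frac{t-w_J}{2\alpha}\int_Je^{-2\pi ilp}\,dp+O(\lambda^{7/8}).
\]
For $l=1,2$ the integrals vanish, which proves \eqref{W1}. Taking $l=0$ and $t=\pm3\eps$ proves \eqref{W2}.

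\smallskip\noindent{\it Step 2. Reduction of \eqref{W3} to nearby levels.}
We have $\|(1+|H_0(k)-E|)u\|\lesssim\|D(k)u\|$. By operator monotonicity of the square root, we may replace $D(k)$ by $1+|H_0(k)-E|$ in \eqref{W3}. Let $\varphi_{n,p}$ be the real normalized eigenfunctions of $h(p)$, with eigenvalues $E+\theta_n(p)$. Then
\[
X\lesssim\sum_m\int\sum_{n,n'}\frac{|\int Z_m\varphi_{n,p}\varphi_{n',p+m}\,dy|^2}{(1+|\theta_n(p)|)(1+|\theta_{n'}(p+m)|)}\,dp .
\]
Fix a large $L$. If $|\theta'|\geq\max(L,|\theta|)$, the denominator is at least $L^{1/4}(1+|\theta|)^{7/4}$. By symmetry, Bessel's inequality and \eqref{parseval}, the terms with $\max(|\theta|,|\theta'|)>L$ contribute
\[
\lesssim L^{-1/4}\int\sum_n(1+|\theta_n(p)|)^{-7/4}dp\lesssim L^{-1/4}\lambda .
\]
For each $p$ there are $O(L)$ indices with $|\theta_n(p)|\leq L$, and none if $|p|>P+1$. Let $\psi_p$ and $\tilde\psi_p$ be any measurable selections of such eigenfunctions, where we also allow the value $0$. Since $L$ is arbitrary, it is enough to prove, uniformly in the selections, that
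\begin{align}\label{select}
\sum_m\int\Big|\int Z_m\psi_p\tilde\psi_{p+m}\,dy\Big|^2dp=o(\lambda).
\end{align}

\smallskip\noindent{\it Step 3. Proof of \eqref{select}.}
Let $q_p(y)^2=E-\omega^2y^2-(p+By)^2$. Fix a small $\eta>0$ and let $I_p$ be the interval $\{y:q_p^2\geq\eta^2\lambda^2\}$. The Plancherel--Rotach asymptotics for Hermite functions \cite[Theorem 8.22.9]{Sz} give, on $I_p$,
\begin{align}\label{PR}
\psi_p=\operatorname{Re}(a_pe^{iS_p})+O(\lambda^{-3/2}),\qquad S_p'=q_p,\qquad\|a_p\|_{BV}=O(\lambda^{-1/2}).
\end{align}
Here the constants depend on $\eta$ and $L$, and $|a_p|^2\sim2\alpha/\pi q_p$ unless $\psi_p=0$. The same holds for $\tilde\psi_p$. If $|p|\leq(1-\eta)P$, integrating the square of \eqref{PR} shows that $\psi_p^2$ has mass at most $\frac2\pi\arcsin\sqrt\eta+o(1)$ outside $I_p$. By the Cauchy--Schwarz inequality and \eqref{parseval}, the part of the $y$-integral outside $I_p\cap I_{p+m}$ therefore contributes at most $C\sqrt\eta\,\lambda+o(\lambda)$ to \eqref{select}, with $C$ independent of $\eta$.

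In the remaining part $|y|\leq\lambda/\omega$. Restricted to this interval, $\sum_m\|Z_m\|_2^2\lesssim\lambda$, so the error term in \eqref{PR} contributes $O(1)$. We are left to estimate
\[
\lambda^{-2}\sum_m\int[Z_me^{i\Psi_p}]^2_{I_p\cap I_{p+m}}\,dp,\qquad\Psi_p=S_p\pm S_{p+m},
\]
and the same expression with $-\Psi_p$, which is treated identically. The set of $(p,y)$ with $y\in I_p\cap I_{p+m}$ is an intersection of two ellipses, hence convex. With $u=p+By$ and $g(u)=u(E-\omega^2y^2-u^2)^{-1/2}$,
\[
\partial_p\Psi_p'=-g(u)\mp g(u+m).
\]
The function $g$ is odd and $g'\geq1/\lambda$. There are three cases.
\begin{itemize}
\item For the minus sign and $m\neq0$ we have $|\partial_p\Psi_p'|\geq1/\lambda$. By convexity, Lemma \ref{max}(b) applies with $\mu=1/\lambda$, and the total is $O(\log\lambda)$.
\item For the plus sign we have $|\partial_p\Psi_p'|\geq|2u+m|/\lambda$. The same argument applies on the two convex parts where $|2u+m|\geq1$. On the strip $|2u+m|<1$ we use the Cauchy--Schwarz inequality. For fixed $y$ the strip has length $1$ in $p$, so it contributes $O(1)$.
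\item For the minus sign and $m=0$ the phase vanishes. The contribution is $O(\ell^2/\lambda)=O(\lambda^{3/4})$.
\end{itemize}
Letting $\lambda\to\infty$ and then $\eta\to0$ proves \eqref{select}, and hence \eqref{W3}.

\subsection{$1<s<2$}
Now $\delta\to0$, so the argument has to be quantitative, including near the turning points. We use the parameters
\[
Y=\lambda^{2/s},\qquad\delta_0=\lambda^{1-\gamma},\qquad F=\lambda^{2-2/s},\qquad L=F^{1/10}/\delta_0 .
\]
Here $Y$ is the width of the channel at energy $E$, and $F$ is the size of $U'$ at its edge. We have
\[
F=\lambda^2/Y=\lambda\delta_0^2,\qquad\lambda^\gamma=Y\delta_0=\lambda/\delta_0,\qquad F+L^2=o(\lambda).
\]
As $s>1$, $F$ is a positive power of $\lambda$. In this subsection $\lesssim$ may also hide powers of $\log\lambda$.

Let $W$ be the convolution of $V_0$ with a fixed smooth compactly supported probability density. Then $W,W',W''$ are bounded, and $Z_0=G'$ with $G$ bounded. Put $z=U+W$. There is a constant $y_*\geq1$ such that $\frac12\leq z'/U'\leq2$ for $|y|\geq y_*$.

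\smallskip\noindent{\it Step 1. Proof of \eqref{W1} and \eqref{W2}.}
Let $g_l(t)=\frac1\pi\int(t-p^2)_+^{1/2}e^{-2\pi ilp}dp$. Then $g_l'(t)=\frac12J_0(2\pi l\sqrt t)$ for $t>0$, and $A_l(E)=\int g_l(E-U)\,dy$. By \eqref{unfold} and Lemma \ref{prufer},
\begin{align}\label{volume}
\widehat N_W(E',l)=\int g_l(E'-U-W)\,dy+O(\lambda\log\lambda),\qquad E'\leq2E.
\end{align}
Since $0\leq g_0'\leq\frac12$, this gives \eqref{W2}. For $l=1,2$ we have $|g_l'(t)|\leq C(1+|t|)^{-1/4}$. So removing $W$ from \eqref{volume} at $E'=E$ changes the integral by $O(Y\lambda^{-1/2})=O(\lambda^\gamma F^{-1/2})$. This gives \eqref{W1}.

\smallskip\noindent{\it Step 2. Eigenfunctions.}
Let $t_n$ and $\psi_n$ be the eigenvalues and real normalized eigenfunctions of $-\partial_y^2+z$. By Lemma \ref{prufer},
\begin{align}\label{count}
\#\{n:|t_n-t|\leq r\}\lesssim1+rt^{\gamma-1},\qquad\lambda/2\leq t\leq2E,\quad r\leq t/2.
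\end{align}
Let $\lambda\leq t_n\leq2E$ and $Q=t_n-z$. On the interval $\{Q\geq F\}$ we have $|Q'|\leq CF$ and $|Q''|\leq C(1+|y|^{s-2})$, so
\[
\int_{Q\geq F}\big(|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\big)dy\leq CF^{-1/2}.
\]
Put $\chi=Q^{-1/4}\exp(i\int\sqrt Q)$. Variation of constants gives $\psi_n=\operatorname{Re}(c\chi)$ and $\psi_n'=\operatorname{Re}(c\chi')$, where $|c'/c|$ is bounded by a constant times the integrand above. Thus $c(y)$ has relative variation $O(F^{-1/2})$. Since $\int_{Q\geq t_n/2}\psi_n^2\leq1$, we get
\begin{align}\label{amp}
\|c\|_{BV}^2\lesssim\Delta_n:=t_n^{1-\gamma}.
\end{align}
Next let $F\leq Q_*\leq t_n/2$. Integrate the identity $(\psi_n'^2+Q\psi_n^2)'=Q'\psi_n^2$ over the two half-lines where $Q\leq Q_*$. There $|Q'|\gtrsim t_n^{1-1/s}$, and the boundary terms are $\lesssim\Delta_nQ_*^{1/2}$. Hence
\begin{align}\label{mass}
\int_{Q\leq Q_*}\psi_n^2\lesssim(Q_*/t_n)^{1/2}.
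\end{align}

\smallskip\noindent{\it Step 3. Truncation.}
Write $p'=p+m$, $\theta=p^2+t_n-E$ and $\theta'=p'^2+t_{n'}-E$. Then
\[
X=\sum_m\int\sum_{n,n'}\frac{|\int Z_m\psi_n\psi_{n'}\,dy|^2}{(|\theta|+\delta)(|\theta'|+\delta)}\,dp .
\]
We give the pairs $(p,n)$ the product of Lebesgue and counting measure. The set $\{|\theta|\leq r\}$ has measure $\lesssim rY$ for $\delta\leq r\leq E$, by \eqref{volume}, and $\lesssim r^{1+1/s}$ for $r\geq E$. By symmetry and Bessel's inequality, the terms with $\max(|\theta|,|\theta'|)>L$ contribute
\[
\lesssim\int\sum_n\frac{dp}{(|\theta|+\delta)\max(L,|\theta|)}\lesssim Y/L=\lambda^\gamma F^{-1/10}.
\]
From now on $|\theta|,|\theta'|\leq L$.

For each pair $(p,n)$ we replace $\psi_n$ by $0$ if $t_n<\lambda$. Otherwise we replace it by its restriction to the interval $\{Q\geq Q_*\}$, where $Q_*=F$ if $|p|>9L$ and $Q_*=F+81L^2$ if $|p|\leq9L$. We do the same for $(p',n')$. Let $\sigma(p,n)$ be the squared norm of the discarded part. For $\delta\leq r\leq L$,
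\[
\int\sum_{|\theta|\leq r}\sigma(p,n)\,dp\lesssim r\Big(\frac{\lambda^\gamma}{\lambda}+\frac{YF^{1/2}}{\lambda}+\frac{YL^2}{\lambda^2}\Big).
\]
Indeed, if $t_n\leq E/2$, then $p$ ranges over a set of measure $O(r/\lambda)$. There are $\lesssim\lambda^\gamma$ indices with $t_n<\lambda$, and the sum of \eqref{mass} over $\lambda\leq t_n\leq E/2$ is $\lesssim YF^{1/2}$. If $t_n>E/2$, then $\sigma\lesssim F^{1/2}/\lambda$, plus a term $L/\lambda$ when $|p|\leq9L$. By \eqref{count}, the latter pairs have measure $\lesssim LrY/\lambda$.

We now apply Lemma \ref{max}(a) to the sum over the other index, and bound the corresponding denominator below by $\delta$. This shows that the discarded parts contribute
\[
\lesssim\frac1\delta\int\sum_{|\theta|\leq L}\frac{\sigma(p,n)}{|\theta|+\delta}\,dp\lesssim\lambda^\gamma F^{-1/2}.
\]

\smallskip\noindent{\it Step 4. Reduction to oscillatory integrals.}
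For energies $\zeta,\zeta'$ put
\[
q=(\zeta-p^2-z)^{1/2},\qquad \tilde q=(\zeta'-p'^2-z)^{1/2},\qquad v=(\zeta-z)^{1/2},
\]
and let $\Psi$ be a primitive in $y$ of $q\pm\tilde q$. Suppose that $|\zeta-p^2-t_n|\leq\Delta_n$. Since $\Delta_n\int Q^{-1/2}dy\lesssim1$, the truncated $\psi_n$ equals $\operatorname{Re}(c\,q^{-1/2}\exp(i\int q))$ with a new $c$ that still obeys \eqref{amp}. The same holds for $\psi_{n'}$, with $\zeta'$ and $\tilde q$. On the intersection of their supports,
\begin{align}\label{region}
q^2\geq F/2,\qquad\tilde q^2\geq F/2,\qquad v\geq9L .
\end{align}

Divide the set of $(p,y)$ that satisfy \eqref{region} and $|y|\geq y_*$ into $O(\log^4\lambda)$ cells. A cell is specified by the signs of $y,p,p',p+p'$ and by dyadic ranges
\[
y_1\leq|y|<2y_1,\quad v_1\leq v<2v_1,\quad q_1\leq q<2q_1,\quad q_2\leq\tilde q<2q_2 .
\]
Each cell meets every line $p=\mathrm{const}$ in an interval $J_p$, and every line $y=\mathrm{const}$ in an interval. The squared integral of $Z_m$ against the two truncated eigenfunctions, over $|y|\geq y_*$, is $\lesssim\Delta_n\Delta_{n'}\sum(q_1q_2)^{-1}[Z_me^{\pm i\Psi}]^2_{J_p}$, the sum being over cells and signs.

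We average this bound over the admissible $\zeta$ and $\zeta'$, which cancels the factor $\Delta_n\Delta_{n'}$. The windows for different $n$ overlap with multiplicity $\lesssim1$, by \eqref{count}, and their radii satisfy $\Delta_n\leq\delta_0$. So it suffices to estimate, for each cell and choice of signs,
\begin{align}\label{goal}
\iint_{|\zeta-E|,|\zeta'-E|\leq2L}\frac{T(\zeta,\zeta')\,d\zeta\,d\zeta'}{(|\zeta-E|+\delta)(|\zeta'-E|+\delta)},\qquad
T=\frac1{q_1q_2}\sum_m\int[Z_me^{\pm i\Psi}]^2_{J_p}\,dp .
\end{align}
On $|y|\leq y_*$ we have $q\tilde q\gtrsim\lambda$, so by \eqref{parseval} the same procedure gives a contribution $\lesssim1$ from that region. We will show that \eqref{goal} is $\lesssim\lambda^\gamma/F$.

\smallskip\noindent{\it Step 5. All terms except $m=0$, $\Psi'=q-\tilde q$.}
The intervals $J_p$ lie in the set $\Lambda$ where $y_1\leq|y|<2y_1$ and $v_1\leq v<2v_1$. This set does not depend on $m$ or $p$, and $|\Lambda|\lesssim v_1^2/F$. Put $\tau=\delta_0\lambda/v_1$.

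First let $|p+p'|\geq\tau$. We have $|\partial_p\Psi'|=|p\tilde q\pm p'q|/q\tilde q$. For $c,c'\in[0,1]$,
\[
\big|c\sqrt{1-c'^2}\pm c'\sqrt{1-c^2}\big|\geq|c-c'| .
\]
Apply this with $c=|p|/v$ and $c'=|p'|(\zeta'-z)^{-1/2}$ to get
\[
|p\tilde q\pm p'q|\geq v\big||p|-|p'|\big|-|\zeta-\zeta'|\geq v\min(|m|,|p+p'|)-4L .
\]
For $m\neq0$ this is at least $\frac12v\min(1,\tau)$, because $v\geq9L$ and $v\tau\geq F/\delta_0\geq8L$. For $m=0$ and the plus sign, $|p|(q+\tilde q)\gtrsim v\min(|p|,q)\gtrsim v\min(1,\tau)$ as well. So Lemma \ref{max}(b) applies with $\mu\asymp\min(v_1,\delta_0\lambda)/q_1q_2$. By \eqref{parseval}, the contribution to $T$ is
\[
\lesssim\frac{|\Lambda|}{\min(v_1,\delta_0\lambda)}\lesssim\frac{\lambda}{F\delta_0}=\frac{\lambda^\gamma}F .
\]

Next let $|p+p'|<\tau$. For each $m$ this confines $p$ to an interval of length $\tau$. Since $|J_p|\lesssim q_1q_2y_1^{1-s}$, the Cauchy--Schwarz inequality bounds the contribution to $T$ by $C\tau|\Lambda|y_1^{1-s}$. If $v_1\leq\lambda/10$, then $y_1\asymp Y$ and this is $\lesssim\delta_0\lambda v_1/F^2$. Otherwise it is $\lesssim\delta_0y_1^{2-s}\lesssim\delta_0Y^{2-s}$. Both bounds are $\lesssim\lambda^\gamma/F$. The integration in \eqref{goal} adds only logarithms.

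\smallskip\noindent{\it Step 6. The term $m=0$, $\Psi'=q-\tilde q$.}
Here $\Psi'=(\zeta-\zeta')/(q+\tilde q)$ and $Z_0=G'$. Integration by parts gives
\[
[Z_0e^{\pm i\Psi}]_{J_p}\lesssim1+\frac{|\zeta-\zeta'|}{q_1+q_2}[Ge^{\pm i\Psi}]_{J_p}.
\]
The first term contributes $\lesssim\lambda/F$ to \eqref{goal}. For the second we treat the region $|\zeta'-E|\geq|\zeta-E|$; in the other region the roles of $\zeta$ and $\zeta'$ are exchanged. Then $|\zeta-\zeta'|^2/(|\zeta'-E|+\delta)\lesssim L$. For fixed $p$ and $\zeta$, we apply Lemma \ref{max}(b) with parameter $\zeta'$ and $\mu\asymp1/q_2$. The set $\{y:q_1\leq q<2q_1\}$ has measure $\lesssim q_1^2(\zeta-p^2)^{1/s-1}$, so
\[
\frac{1}{q_1q_2(q_1+q_2)^2}\int[Ge^{\pm i\Psi}]^2_{J_p}\,d\zeta'\lesssim F^{-1/2}(\zeta-p^2)^{1/s-1}.
\]
Integrating in $p$ and $\zeta$, we obtain a contribution $\lesssim LF^{-1/2}Y/\lambda\leq\lambda^\gamma/F$.

Steps 3--6 give $X\lesssim\lambda^\gamma F^{-1/10}$, which proves \eqref{W3}. \hfill$\Box$

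\section{Example with infinitely many gaps}\label{examplesec}
We prove Theorem \ref{example}. The local mechanism, that two band functions with slopes of opposite sign split into a gap, is well known; see \cite{BP}. We use it repeatedly, supplying a new partner for every crossing.

Let $\mathcal P_\Lambda$ be the class of smooth real functions on $\T\times\R$ that equal the constant $\Lambda$ for large $|y|$. For $\mathcal U\in\mathcal P_\Lambda$, let $\mathcal H(k)$ be the fibers of $-\Delta+\mathcal U$. Their spectrum below $\Lambda$ is discrete. A \emph{small change} of $\mathcal U$ is the addition of a real function in $C_c^\infty(\T\times\R)$ that can be taken as small as we wish in any given $C^j$ norm.

Call $k\in\R/\Z$ a \emph{crossing} at energy $E<\Lambda$ if $E\in\Sigma(\mathcal H(k))$. Call $E$ \emph{regular} if there are finitely many crossings, none equal to $0$ or $\frac12$, and at each of them $E$ is a simple eigenvalue with nonzero slope. By complex conjugation, the crossings then come in pairs $\pm k$ with opposite slopes.

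We will use one consequence of unique continuation. If $u_1,u_2$ are eigenfunctions of $\mathcal H(k)$, then $u_1\bar u_2\not\equiv0$, so
\begin{align}\label{couple}
\langle Zu_1,u_2\rangle\neq0\quad\text{for some real }Z\in C_c^\infty(\T\times\R).
\end{align}

\smallskip\noindent{\it Step 1. After a small change, $(\Lambda-2,\Lambda-1)$ contains a regular energy.}
The analytic eigenvalue branches below $\Lambda$ are Lipschitz, uniformly under small changes. So there is a finite set of quasimomenta such that every branch meeting $[\Lambda-2,\Lambda-1]$ continues to one of them while staying below $\Lambda-\frac12$. By \eqref{couple}, a small change splits any given multiple eigenvalue. After finitely many such changes, all eigenvalues below $\Lambda-\frac12$ at these quasimomenta are simple. Then no two of the branches in question coincide identically. By analyticity, all but finitely many energies in $[\Lambda-2,\Lambda-1]$ are regular.

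\smallskip\noindent{\it Step 2. Removing a pair of crossings.}
Fix a nonzero $\chi\in C_c^\infty(\R)$, $0\leq\chi\leq1$, with sufficiently short support. Then there is $\tau_0$ such that every number in $[-3,-1]$ is the only negative eigenvalue of $-\partial_y^2-\tau\chi$ for some $\tau\in(0,\tau_0]$.

\begin{lemma}\label{kill}
Let $E\in(\Lambda-2,\Lambda-1)$ be regular for $\mathcal U$, with $n\geq1$ pairs of crossings. There is $\tau\leq\tau_0$ such that for all large $R$, after a small change, $\mathcal U-\tau\chi(y-R)$ has a regular energy in $(\Lambda-2,\Lambda-1)$ with $n-1$ pairs of crossings.
\end{lemma}

\begin{proof}
Take a crossing $k_0\in(0,1)$ with positive slope, and let $\xi=k_0-1$. Choose $\tau$ so that the negative eigenvalue of $-\partial_y^2-\tau\chi$ is $E-\Lambda-\xi^2$. Let $\mathcal H'(k)$ be the fibers of $-\Delta+\Lambda-\tau\chi$. Their eigenvalues below $\Lambda$ have the form $E-\xi^2+(j+k)^2$, $j\in\Z$. So their only crossings at $E$ are $\pm k_0$, both are simple, and the slope at $k_0$ is $2\xi<0$.

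Let $\mathcal H_R(k)$ be the fibers for $\mathcal U-\tau\chi(y-R)$. Choose $\chi_1(y)^2+\chi_2(y)^2=1$, with $\chi_1=1$ for $y\leq R/3$, $\chi_1=0$ for $y\geq2R/3$, and derivatives $O(1/R)$. Put $\mathcal J(u_1,u_2)=\chi_1u_1+\chi_2u_2(\cdot,\cdot-R)$. Then $\mathcal J\mathcal J^*=1$, and commuting the cutoffs with $\partial_y^2$ gives
\[
(\mathcal H_R(k)-\zeta)^{-1}=\mathcal J\big(\mathcal H(k)\oplus\mathcal H'(k)-\zeta\big)^{-1}\mathcal J^*+O(1/R).
\]
This holds locally uniformly in complex $(k,\zeta)$ for which the right side is defined. Also, $\mathcal J$ is asymptotically isometric on eigenfunctions. Taking Riesz projections, we see that the spectrum of $\mathcal H_R(k)$ near $E$ is described, locally in $k$, by analytic Hermitian matrices that converge in $C^1$ to those of the direct sum.

Thus for large $R$ and energies near $E$, the other $n-1$ pairs persist as simple crossings with nonzero slope. Any further crossing lies in a fixed small interval $I$ around $k_0$, or in $-I$. On $I$ we have a $2\times2$ matrix $\mathcal M(k)$ that is $C^1$-close to a diagonal one, with $\mathcal M_{11}'>0>\mathcal M_{22}'$. There is a unique $k_*\in I$ where $\mathcal M_{11}=\mathcal M_{22}$. The common value $E'$ tends to $E$ as $R\to\infty$. If $\mathcal M_{12}(k_*)\neq0$, then
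\[
\det(\mathcal M-E')=(\mathcal M_{11}-E')(\mathcal M_{22}-E')-|\mathcal M_{12}|^2<0\quad\text{on }I.
\]
So $E'$ has no crossing in $\pm I$, and we are done.

If $\mathcal M_{12}(k_*)=0$, then $\mathcal M(k_*)$ is scalar. A constant unitary change of basis close to the identity makes $\mathcal M_{12}'(k_*)=0$. Let $u_1,u_2$ be the corresponding eigenfunctions, and add $tZ$ to the potential, with $Z$ as in \eqref{couple}. The point $k_*$ moves by $O(t)$. At the new point, $|\mathcal M_{12}|=|t\langle Zu_1,u_2\rangle|+O(t^2)\neq0$ for small $t\neq0$. The previous case now applies.
\end{proof}

Applying Step 1 once and Lemma \ref{kill} finitely many times, we obtain a potential in $\mathcal P_\Lambda$ whose spectrum misses some $E\in(\Lambda-2,\Lambda-1)$.

\smallskip\noindent{\it Step 3. Iteration.}
Such a gap is stable in the following sense. There are $R$ and $\eta>0$ such that $E\notin\Sigma(-\Delta+\tilde{\mathcal U})$ for every smooth real $\tilde{\mathcal U}$ on $\T\times\R$ with
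\begin{align}\label{keep}
|\tilde{\mathcal U}-\mathcal U|\leq\eta\ \text{ for }|y|\leq R,\qquad\tilde{\mathcal U}\geq\Lambda-\eta\ \text{ for }|y|\geq R .
\end{align}
This follows from Dirichlet--Neumann bracketing at $|y|=R$. Indeed, below $\Lambda-\frac12$ the eigenvalues of both truncations converge to those of $\mathcal H(k)$ as $R\to\infty$, uniformly in $k$. We take $R$ so large that $\mathcal U=\Lambda$ for $|y|\geq R$.

Let $\Lambda_j=j(\tau_0+1)$, and start from the constant potential $\Lambda_1$. Suppose that stage $j$ has produced a potential in $\mathcal P_{\Lambda_j}$, an energy $E_j\in(\Lambda_j-2,\Lambda_j-1)$ outside its spectrum, and constants $R_j$ and $\eta_j\leq1$ as in \eqref{keep}. Raise the potential from $\Lambda_j$ to $\Lambda_{j+1}$ by an even smooth step, increasing in $|y|$ and located in $|y|>R_j+1$. Then apply Steps 1 and 2. We place the wells disjointly on the new plateau, and keep the small changes of this stage below $2^{-j}\min_{i\leq j}\eta_i$ in total $C^j$ norm.

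Let $U$ be $\Lambda_1$ plus the sum of all the steps, and let $V$ be the sum of all the wells and small changes. The wells are disjoint translates of $-\tau\chi$ with $\tau\leq\tau_0$, so $V$ is bounded with all its derivatives. Since $\Lambda_{j+1}-\tau_0>\Lambda_j$, the potential $U+V$ satisfies \eqref{keep} for every $j$. Hence $E_j\notin\Sigma(H_V)$ for all $j$. As $E_j\to\infty$ and $\Sigma(H_V)$ is unbounded above, there are infinitely many gaps. \hfill$\Box$

\appendix
\section{Proof of Lemma \ref{max}}
(a) Let $2^{d-1}<N\leq2^d$. Bisect $\R$ repeatedly, $d$ times, into intervals of equal $|f|^2$-mass. Every interval is a union of at most $2d+2$ of the resulting intervals and two remainders, each of mass at most $\|f\|_2^2/N$. By the Cauchy--Schwarz inequality, the remainders contribute $O(\|f\|_2^2)$ in total. By Bessel's inequality, $\sum_I\sum_n|\int_If\psi_n|^2\leq\|f\|_2^2$, where $I$ runs over any one of the $d+1$ generations. Another application of the Cauchy--Schwarz inequality gives the claim.

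(b) It suffices to bound the operator $Tf(a)=\int_{I_a}fe^{i\Psi_a}$ uniformly over measurable choices of intervals $I_a\subset J_a$. The kernel of $TT^*$ is $\int_{I_a\cap I_b}e^{i(\Psi_a-\Psi_b)}$. By van der Corput's first derivative test, it is $\lesssim\min(\lambda^C,(\mu|a-b|)^{-1})$. Schur's test gives $\|TT^*\|\lesssim\mu^{-1}\log\lambda$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AGQ} H. Ammari, Y. Gao and J. Qiu, The Maxwell Bethe--Sommerfeld problem I: Thin-layer induction and results for planar TE modes, arXiv:2611.20188.

\bibitem{Be} C. B. E. Beeken, Periodic Schr\"odinger operators in dimension two: constant magnetic fields and boundary value problems, Ph.D. thesis, University of Sussex, 2002.

\bibitem{Bo} D. I. Borisov, Bethe--Sommerfeld conjecture for periodic Schr\"odinger operators in strip, arXiv:1806.09292.

\bibitem{BP} D. Borisov and K. Pankrashkin, Quantum waveguides with small periodic perturbations: gaps and edges of Brillouin zones, arXiv:1211.5786.

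\bibitem{DT} B. E. J. Dahlberg and E. Trubowitz, A remark on two dimensional periodic potentials, Comment. Math. Helv. 57 (1982), 130--134.

\bibitem{EJK} P. Exner, A. Joye and H. Kova\v{r}\'{\i}k, Magnetic transport in a straight parabolic channel, J. Phys. A 34 (2001), 9733--9752.

\bibitem{GMC} V. A. Geiler, V. A. Margulis and I. I. Chuchaev, On the structure of the spectrum of three-dimensional periodic Landau operators, St. Petersburg Math. J. 8 (1997), 447--461.

\bibitem{HM} B. Helffer and A. Mohamed, Asymptotic of the density of states for the Schr\"odinger operator with periodic electric potential, Duke Math. J. 92 (1998), 1--60.

\bibitem{HR} B. Helffer and D. Robert, Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de libert\'e, Duke Math. J. 49 (1982), 853--868.

\bibitem{Ku} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016), 343--414.

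\bibitem{NT} S. A. Nazarov and J. Taskinen, Elastic and piezoelectric waveguides may have infinite number of gaps in their spectra, C. R. M\'ecanique 344 (2016), 190--194.

\bibitem{P} L. Parnovski, Bethe--Sommerfeld conjecture, Ann. Henri Poincar\'e 9 (2008), 457--508.

\bibitem{PS} L. Parnovski and A. V. Sobolev, On the Bethe--Sommerfeld conjecture for the polyharmonic operator, Duke Math. J. 107 (2001), 209--238.

\bibitem{S} M. M. Skriganov, The spectrum band structure of the three-dimensional Schr\"odinger operator with periodic potential, Invent. Math. 80 (1985), 107--121.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{T} E. C. Titchmarsh, Eigenfunction Expansions Associated with Second-Order Differential Equations, Part I, 2nd ed., Clarendon Press, Oxford, 1962.

\end{thebibliography}

\end{document}
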